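\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\NE}{\overline{\mathrm{NE}}}

\title[Threefolds containing all curves]{A short proof that threefolds
containing all curves are rationally connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lou proved that a smooth projective variety of dimension $n\geq 3$ containing
the general curve of genus $g>\max(21,n-2,(n+1)/2)$ has a rationally connected
subvariety of dimension at least three. We deduce this by comparing two bounds
on the anticanonical degree of the curve. The proof uses neither the Kodaira
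dimension of the moduli space of curves nor semistable bundles, and it works in
the larger range $g\geq n/2+9$.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed and has characteristic zero.

Sankaran, following suggestions of Koll\'ar, showed that every smooth projective
curve embeds in every smooth projective rationally connected complex threefold
\cite{S11}. Lou \cite{L24} proved the converse, together with an extension to all
dimensions. His argument depends on the deep theorem that $\overline{M}_g$ is
not uniruled for $g\geq 22$. This note gives a proof in which the only
information needed about moduli is Riemann's count of parameters.

By a \emph{family of morphisms} from genus $g$ curves to $X$ we mean a smooth
projective family $\cC\to Z$ of connected genus $g$ curves over an irreducible
variety, with a morphism $F:\cC\to X$. Its members are the restrictions
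$f_z:C_z\to X$. The family is \emph{covering} if $F$ is dominant. Its
\emph{variation} is the dimension of the image of $Z$ in $M_g$, and is
\emph{maximal} if it equals $3g-3$.

Our first bound is a numerical form of the uniruledness criterion
\cite[Theorem 1.1]{L24}.

\begin{thm}[Theorem \ref{lower}]
Suppose that a smooth projective variety $X$ of dimension $n$ has a covering
family of morphisms from curves of genus $g\geq 2$, of variation $\nu>n+g-2$,
whose general member $f$ is birational onto its image. Then
$-\deg f^*K_X\geq \nu-n-g+3$, and $X$ is uniruled.
\end{thm}

For maximal variation the bound reads $-\deg f^*K_X\geq 2g-n$. We apply it twice
to prove the main theorem.

\begin{thm}[Theorem \ref{main}]\label{intro-main}
Let $X$ be a smooth projective variety of dimension $n\geq 3$ carrying a family
of embeddings of genus $g$ curves with maximal variation. If $g\geq n/2+9$, then
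some subvariety of $X$ of dimension at least $3$ is rationally connected.
\end{thm}

This contains \cite[Theorem 1.2]{L24}. Indeed, the hypothesis there is
$g>\max(21,n-2,(n+1)/2)$, which gives $2g\geq 22+(n-1)>n+18$.

The curves turn out to lie in fibers of the maximal rationally connected (MRC)
fibration of the variety that they sweep out. Our second bound prevents these
fibers from being surfaces.

\begin{prop}[Proposition \ref{upper}]
If a very general complex curve $C$ of genus $g\geq 11$ is embedded in a smooth
projective rational surface $S$, then $-K_S\cdot C<18$.
\end{prop}

For threefolds, the genus needed to detect rational connectedness drops from
$22$ to $11$.

\begin{cor}[Corollary \ref{threefold}]
If a very general curve of some genus $g\geq 11$ embeds in a smooth complex
projective threefold $X$, then $X$ is rationally connected, and so contains all
smooth projective curves.
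\end{cor}

From \cite{L24} we keep two ideas: to bound the variation by sections of the
normal sheaf, and to push the curves to the MRC quotient. The main change is to
retain the size of $-\deg f^*K_X$, and not just its sign. On a rational surface,
a large anticanonical degree forces a small gonality. This replaces the theorems
of Harris--Mumford, Eisenbud--Harris and Farkas--Jensen--Payne
\cite{HM82,EH87,FJP25} by the cone theorem for smooth surfaces. We also dispense
with Harder--Narasimhan filtrations and the higher rank Clifford theorem
\cite{BGN97}, with endomorphisms of Jacobians \cite{CGT92}, and with the
induction on $\dim X$ and the division into three cases in \cite{L24}.

The individual tools have earlier sources. Lemma \ref{curve} is classical. The
inequality \eqref{sections} is a form of a lemma of Arbarello and Cornalba (see
\cite{DS17}); we prove it directly by evaluating at many points. Chen, Lazarsfeld
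and Moretti \cite[\S1]{CLM26} use such evaluation maps, and the determinant of
the normal bundle, to bound the genus of curves through many general points.
The estimate \eqref{det} comes from the addition of divisors, as in the usual
proof of Clifford's theorem. Lemma \ref{pencil} is a coarse relative of
Castelnuovo's theorem on large linear systems, which Castorena and Ciliberto
proved and applied to moduli \cite{CC11}. Its proof is a standard use of Mori
theory in adjunction; compare \cite{R86}. The study of general curves on
rational surfaces goes back to B.~Segre; see \cite{V11}.

\section{Proofs}

We quote three theorems.
\begin{enumerate}
\item[(A)] (Miyaoka--Mori \cite{MM86}.) A smooth projective variety $X$ is
uniruled if its general point lies on an irreducible curve of negative
$K_X$-degree.

\item[(B)] (Cone theorem \cite[Theorem 1.24]{KM98}.) On a smooth projective
surface $S$, the cone $\NE(S)$ is generated by $\NE(S)_{K_S\geq 0}$ and the
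classes of irreducible rational curves $E$ with $0<-K_S\cdot E\leq 3$.

\item[(C)] (MRC fibration \cite[IV.5]{K96}, \cite[Corollary 1.4]{GHS03}.) Every
projective variety has a projective resolution $Y$ with a surjective morphism
$\rho:Y\to R$ whose general fiber is smooth and rationally connected, where $R$
is smooth, projective and not uniruled. Here $R$ may be a point.
\end{enumerate}
We also use two basic facts from \cite[Chapter IV]{K96}: a rationally connected
surface is rational, and a very general point of a non-uniruled complex
projective variety lies on no rational curve.

From now on $k=\CC$. This loses nothing in Theorems \ref{lower} and \ref{main}.
Their data, including the fibration in (C), are defined over a countable
algebraically closed subfield of $k$, which embeds in $\CC$. Dimensions,
degrees, uniruledness and rational connectedness are unchanged by extensions of
algebraically closed fields.

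\begin{lem}\label{curve}
Let $C$ be a very general curve of genus $g\geq 2$, and let $C\to D$ be a
morphism of degree $d\geq 2$ onto a smooth curve. Then $D\cong\PP^1$ and
$d\geq g/2+1$.
\end{lem}

\begin{proof}
Let $h$ be the genus of $D$ and $b$ the number of branch points. By
Riemann--Hurwitz, $2-2h<b\leq 2g-2-d(2h-2)$. A curve has only finitely many
covers of given degree and branch locus. So the genus $g$ curves admitting a map
with invariants $(d,h,b)$ depend on at most
\[
\dim M_{h,b}=3h-3+b\leq 2g-2+(2d-3)(1-h)
\]
parameters. As there are countably many triples $(d,h,b)$ and $C$ is very
general, this number is at least $3g-3$. Thus $(2d-3)(1-h)\geq g-1$, which gives
both assertions.
\end{proof}

\begin{thm}\label{lower}
Suppose that a smooth projective variety $X$ of dimension $n\geq 1$ has a
covering family of morphisms from curves of genus $g\geq 2$, of variation
$\nu>n+g-2$, whose general member $f$ is birational onto its image. Then
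\[
-\deg f^*K_X\geq \nu-n-g+3,
\]
and $X$ is uniruled.
\end{thm}

\begin{proof}
Shrink $Z$ so that it is smooth, every member is birational onto its image, and
every fiber of $Z\to M_g$ has dimension at most $\dim Z-\nu$. The images
$f_z(C_z)$ have a common degree $e$ in a projective embedding of $X$. Fix
$s>e^2$, and consider the evaluation map
\[
F_s:\cC\times_Z\cdots\times_Z\cC\longrightarrow X^s .
\]
Two distinct irreducible curves of degree $e$ share at most $e^2$ points, by
general projection to a plane and B\'ezout's theorem. Hence $s$ distinct points
of $f_z(C_z)$ determine this curve, and so determine its normalization $C_z$.
The fiber of $F_s$ over a tuple of distinct points therefore maps, with finite
fibers, into a single fiber of $Z\to M_g$. Since the source of $F_s$ has
dimension $\dim Z+s$, its image has dimension at least $\nu+s$. By generic
smoothness, $dF_s$ has rank at least $\nu+s$ at a general point
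$(z;x_1,\dots,x_s)$.

Write $f:C\to X$ for the member over $z$, and let $N$ be the quotient of
$f^*T_X/T_C$ by its torsion. It is a vector bundle of rank $n-1$, and $dF$
induces a map $N_{C/\cC}=T_zZ\otimes\mathcal{O}_C\to N$. Compose $dF_s$ with the
projection $\bigoplus T_{f(x_i)}X\to\bigoplus N|_{x_i}$, whose kernel has
dimension $s$. The composite has rank at least $\nu$, and it factors through
\[
T_zZ\longrightarrow H^0(N)\longrightarrow\bigoplus_{i=1}^s N|_{x_i}.
\]
Therefore
\begin{equation}\label{sections}
h^0(N)\geq\nu .
\end{equation}

Since $F$ is dominant, $dF$ is surjective at $x_1$, and hence so is
$H^0(N)\to N|_{x_1}$. Choose sections $\sigma_1,\dots,\sigma_{n-1}$ forming a
basis at $x_1$, and let $N_i\subseteq N$ be the saturation of the subsheaf
generated by the first $i$ of them. Each $L_i=N_i/N_{i-1}$ is a line bundle on
which $\sigma_i$ induces a nonzero section. The addition map
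$|L_1|\times\cdots\times|L_{n-1}|\to|\det N|$ has finite fibers, since an
effective divisor has only finitely many effective subdivisors. Thus
\begin{equation}\label{det}
\dim|\det N|\geq\sum_{i=1}^{n-1}\bigl(h^0(L_i)-1\bigr)\geq h^0(N)-n+1
\geq\nu-n+1 .
\end{equation}
The right side is at least $g$, so $\det N$ is nonspecial. Riemann--Roch now
gives
\[
\nu-n+1+g\leq\deg N\leq\deg(f^*T_X/T_C)=-\deg f^*K_X+2g-2 .
\]
This is the stated bound. In particular $\deg f^*K_X<0$, and $X$ is uniruled
by~(A).
\end{proof}

We turn to the opposite bound, for curves on rational surfaces.

\begin{lem}\label{pencil}
Let $D$ be an irreducible curve with $D^2>0$ on a smooth projective rational
surface $S$. If $(D+tK_S)\cdot D<0$ for some $t>0$, then there is a divisor $L$
on $S$ with $h^0(L)\geq 2$ and $L\cdot D<3t$.
\end{lem}

\begin{proof}
We use induction on the Picard number. As $D$ is nef, $D+tK_S$ is nonnegative on
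$\NE(S)_{K_S\geq 0}$. It is negative on $D$, so (B) gives an irreducible curve
$E$ with
\[
0\leq D\cdot E<-tK_S\cdot E\leq 3t .
\]
If $E^2\geq 0$, take $L=E$: since $S$ is rational, $h^2(E)=h^0(K_S-E)=0$, and
Riemann--Roch gives $h^0(E)\geq 1+(E^2-K_S\cdot E)/2>1$.

Otherwise $E$ is a $(-1)$-curve, and $\mu=D\cdot E$ satisfies $0\leq\mu<t$. Let
$\pi:S\to S'$ contract $E$, and put $D'=\pi(D)$. Then $(D')^2=D^2+\mu^2>0$ and
\[
(D'+tK_{S'})\cdot D'=(D+tK_S)\cdot D+\mu(\mu-t)<0 .
\]
The inductive hypothesis gives a divisor $L'$ on $S'$, and $L=\pi^*L'$ has
$h^0(L)\geq 2$ and $L\cdot D=L'\cdot D'<3t$.
\end{proof}

\begin{prop}\label{upper}
If a very general curve $C$ of genus $g\geq 11$ is embedded in a smooth
projective rational surface $S$, then $-K_S\cdot C<18$.
\end{prop}

\begin{proof}
Suppose that $a=-K_S\cdot C\geq 18$, and put $t=(g+2)/6$. By adjunction,
$C^2=2g-2+a>0$ and
\[
(C+tK_S)\cdot C=2g-2-\frac{a(g-4)}{6}\leq 10-g<0 .
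\]
Lemma \ref{pencil} gives $L$ with $h^0(L)\geq 2$ and $L\cdot C<g/2+1$. As $C$ is
nef and $(L-C)\cdot C<0$, we have $H^0(L-C)=0$, so $h^0(L|_C)\geq 2$. Then $C$
covers $\PP^1$ with degree less than $g/2+1$, contrary to Lemma \ref{curve}.
\end{proof}

It remains to compare the two bounds.

\begin{thm}\label{main}
Let $X$ be a smooth projective variety of dimension $n\geq 3$ carrying a family
of embeddings of genus $g$ curves with maximal variation. If $g\geq n/2+9$, then
some subvariety of $X$ of dimension at least $3$ is rationally connected.
\end{thm}

\begin{proof}
Apply (C) to the closure of $F(\cC)$ to obtain $\rho:Y\to R$. We may take $Z$
smooth. The rational map $\cC\dashrightarrow Y$ is then defined outside a set of
codimension at least two, which cannot dominate $Z$. After shrinking $Z$, we
thus have a covering family $f_z:C_z\to Y$ of maximal variation. Its members are
embeddings, because their composites with $Y\to X$ are. Since
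$\dim R\leq\dim Y\leq 2g-18$, the variation $3g-3$ satisfies the numerical
hypothesis of Theorem \ref{lower} for both $Y$ and $R$.

Suppose that $\rho\circ f_z$ is nonconstant for general $z$. For very general
$z$ its image contains a very general point of $R$, so it is not a rational
curve. By Lemma \ref{curve}, applied to the normalization of the image,
$\rho\circ f_z$ is birational onto its image. This condition is constructible in
$z$, so it holds for general $z$. Theorem \ref{lower} then makes $R$ uniruled, a
contradiction.

Hence $\rho$ contracts the curves. As the family is covering, a very general
member $C$ lies in a general fiber $S$ of $\rho$. This fiber is smooth and
rationally connected, so $S\neq C$ and $\dim S\geq 2$. Its normal bundle is
trivial, and Theorem \ref{lower}, applied to $Y$, gives
\[
-K_S\cdot C=-K_Y\cdot C\geq 2g-\dim Y\geq 18 .
\]
Since $g\geq 11$, Proposition \ref{upper} shows that $S$ is not a rational
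surface. Thus $\dim S\geq 3$. Finally, $Y\to X$ is birational onto its image, and
so is its restriction to the general fiber $S$. The image of $S$ is the required
subvariety.
\end{proof}

\begin{cor}\label{threefold}
For a smooth complex projective threefold $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is rationally connected;
\item all smooth projective curves embed in $X$;
\item a very general curve of some genus $g\geq 11$ embeds in $X$.
\end{enumerate}
\end{cor}

\begin{proof}
That (1) implies (2) is Sankaran's theorem \cite{S11}, and (2) clearly implies
(3). The Hilbert scheme of smooth connected genus $g$ curves in $X$ has countably
many irreducible components. Under (3), one of them dominates $M_g$, and Theorem
\ref{main} gives (1).
\end{proof}

\section{Competing interests}
There are none to report.

\section{Acknowledgments}
This note owes its problem, and the main theorem in its original range, to Lou's
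paper \cite{L24}.

\end{document}
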